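\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts, hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cB}{{\mathcal B}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\hull}{Hull}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Relative hulls and verification of stabilizer states]{Relative hulls and optimal verification of stabilizer states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stabilizer state can be verified by measuring its qudits in randomly chosen Pauli bases, and the number of copies needed is governed by the spectral gap of the strategy. We prove that every entangled stabilizer state on qudits of prime dimension $q$ has a Pauli strategy with spectral gap $q/(q+1)$, which no separable strategy can exceed. For qubits, this is the value $2/3$ conjectured by Dangniam, Han, and Zhu. The strategy is explicit: the probability of a measurement setting is determined by the relative hull of the stabilizer code with respect to that setting. The same formula proves their conjecture that every graph state can be verified with spectral gap at least $1/2$ using only $X$ and $Z$ measurements. We also disprove their conjecture that the least number of settings needed for a graph state is the least chromatic number of a locally equivalent graph.
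\end{abstract}

\maketitle

\section{Introduction}
Let $\psi$ be a stabilizer state of $n$ qudits of prime dimension $q$. To verify that a device produces $\psi$, one applies to each copy a randomly chosen test that $\psi$ always passes. If $\Omega$ is the average of the test operators and $\nu(\Omega)$ is the gap between its two largest eigenvalues, then about $\ln(1/\delta)/(\nu(\Omega)\varepsilon)$ copies are needed to reject states of fidelity at most $1-\varepsilon$ with confidence $1-\delta$. Pallister, Linden, and Montanaro showed in~\cite{PLM} that measuring a random nontrivial stabilizer gives $\nu(\Omega)=2^{n-1}/(2^n-1)$ for qubits. Zhu and Hayashi extended this strategy to qudits in~\cite{ZHgeneral}. Its gap tends to $(q-1)/q$ as $n$ grows.

The larger gap $q/(q+1)$ is attained, and is optimal, for maximally entangled pairs~\cite{HMT, ZHmax} and for Greenberger--Horne--Zeilinger (GHZ) states~\cite{LHZ}. Dangniam, Han, and Zhu proved in~\cite{DHZ} that no separable strategy for an entangled qubit stabilizer state has a gap above $2/3$. They were led to the following three conjectures, which they confirmed by computation for up to seven qubits.
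\begin{enumerate}
\item[(A)] Every entangled qubit stabilizer state has a Pauli strategy with gap $2/3$.
\item[(B)] For every graph with at least one edge, the best strategy for the graph state that uses only $X$ and $Z$ measurements has gap $1/2$.
\item[(C)] The least number of Pauli settings that verify a graph state equals the least chromatic number of a locally equivalent graph.
\end{enumerate}
To our knowledge, all three have remained open, and the gap of~\cite{PLM} is the best that was known for all qubit stabilizer states.

In this paper, we prove (A) and (B) and disprove (C). Our tool is the {\it relative hull} of a code $C_1$ with respect to a code $C_2$,
$$\hull_{C_2}(C_1)=C_1\cap C_2^\perp,$$
which Anderson, Camps-Moreno, L\'opez, Matthews, Ruano, and Soprunov studied in~\cite{ACLMRS} in connection with entanglement-assisted codes. Their key observation is that an elementary equivalence applied to $C_2$ perturbs the matrix of inner products of the two codes by a matrix of rank one. The dimension of the relative hull can therefore be moved in steps of one~\cite[Theorem~3.3]{ACLMRS}. We use this idea with the symplectic inner product. A stabilizer state is described by a self-dual code $L$, a choice of Pauli bases by a self-dual code $T$, and the stabilizers checked by that measurement are the words of $\hull_T(L)$. Among the $q+1$ bases of one qudit, exactly one enlarges this hull, and it does so by one dimension.

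Our main result is Theorem~\ref{thm:main}. It implies that if $L$ is indecomposable and $T$ is drawn with probability proportional to
$$q^{\dim \hull_T(L)}\,\beta\big(\hull_T(L)\big),$$
where $\beta$ is the beta invariant of Crapo~\cite{Crapo}, then every Pauli error that changes the state is detected with probability at least $q/(q+1)$. Theorem~\ref{thm:A} deduces (A), together with its analogue for every prime $q$ and for $\F_q$-linear stabilizer states over any finite field. Theorem~\ref{thm:main} also allows the bases to be restricted, and (B) follows in Theorem~\ref{thm:B}.

For (C), we increase relative hulls by means of Schur products, in the spirit of~\cite[Section~4]{ACLMRS}. Theorem~\ref{thm:C} gives graph states on $n$ qubits that can be verified with $n^{3/4}+1$ settings, although every locally equivalent graph has chromatic number greater than $n/(4\log_2 n)$.

Several ingredients come from combinatorics. Lemmas~\ref{lem:step} and~\ref{lem:conn} are, in other language, known properties of Bouchet's isotropic systems and tight multimatroids~\cite{Bouchet87, Bouchet01}; we include their short proofs. For $q=2$, the sum of our weights is a multiple of a derivative of the Martin polynomial, an invariant studied by Bouchet and Ghier~\cite{BG}. The form of the weights was suggested by the convolution formula of Kook, Reiner, and Stanton~\cite{KRS}. The use of an independent set to erase edges in Lemma~\ref{lem:increase} follows the constructions of vertex-minor universal graphs in~\cite{CCMPST}.

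Section~\ref{sec:prelim} collects the preliminaries. Section~\ref{sec:weights} constructs the weights, and Section~\ref{sec:span} studies how many relative hulls are needed to span a code. The applications to state verification appear in Section~\ref{sec:quantum}, and Section~\ref{sec:final} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
Subsection~\ref{sub:hulls} describes how a relative hull responds to a change in one coordinate. Subsection~\ref{sub:remove} explains how to remove a coordinate from a self-dual code. Subsection~\ref{sub:states} expresses the verification problem in terms of relative hulls.

\subsection{Relative hulls and settings}\label{sub:hulls}
Let $q$ be a prime power, $[n]=\{1,\ldots,n\}$, and $V=V_1\oplus\cdots\oplus V_n$, where each $V_i$ is a copy of $\F_q^2$. We write $v\in V$ as $(a|b)$ with $a,b\in\F_q^n$, so that its $i$-th coordinate is $v_i=(a_i,b_i)$. For $J\subseteq[n]$, let $V_J=\bigoplus_{j\in J}V_j$. A {\it code} is an $\F_q$-subspace of $V$. Duals are taken with respect to the symplectic inner product
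$$\langle (a|b),(a'|b')\rangle=a\cdot b'-a'\cdot b.$$
Throughout, $L$ denotes a {\it self-dual} code, so $L=L^\perp$ and $\dim L=n$.

A {\it line} is a one-dimensional subspace of some $V_i$. Each $V_i$ contains $q+1$ lines, and each of them is its own dual inside $V_i$. The lines spanned by $(1,0)$ and $(0,1)$ are denoted by $X$ and $Z$.

\begin{definition}
A {\it setting} is a code $T=\ell_1\oplus\cdots\oplus\ell_n$, where $\ell_i\subset V_i$ is a line. Since $T=T^\perp$, the relative hull of $L$ with respect to $T$ is
$$\hull_T(L)=L\cap T.$$
We say that $T$ {\it misses} $e\in V$ if $e$ is orthogonal to $\hull_T(L)$, or equivalently, if $e\in L+T$. This depends only on the coset $e+L$.
\end{definition}

Changing one line of $T$ changes one column of the matrix of inner products of $L$ and $T$. The next lemma is the symplectic form of the one-step change of the relative hull in~\cite{ACLMRS}.

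\begin{lemma}\label{lem:step}
Fix $i\in[n]$ and lines $\ell_j\subset V_j$ for $j\neq i$, and let $S=\bigoplus_{j\neq i}\ell_j$. Then
$$\ell^*(S)=\{v_i \mid v\in L\cap(S\oplus V_i)\}$$
is a line, and the following hold for every line $\ell\subset V_i$.
\begin{enumerate}
\item[(i)] If $\ell\neq\ell^*(S)$, then $\hull_{S\oplus\ell}(L)=L\cap S$.
\item[(ii)] If $\ell=\ell^*(S)$, then $\hull_{S\oplus\ell}(L)=L\cap(S\oplus V_i)$, and this code contains $L\cap S$ with codimension one.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U=L\cap(S\oplus V_i)$. As $S^\perp=S\oplus V_i$, we have $U=(L+S)^\perp$. Hence,
$$\dim U=2n-\big(n+(n-1)-\dim(L\cap S)\big)=\dim(L\cap S)+1.$$
The map $U\to V_i$, $v\mapsto v_i$, has kernel $L\cap S$, so its image is a line. The code $\hull_{S\oplus\ell}(L)$ is the preimage of $\ell$ under this map, which gives (i) and (ii).
\end{proof}

\begin{definition}
Let $m\geq2$. A {\it menu of size $m$} is a tuple $(\cB_1,\ldots,\cB_n)$, where $\cB_i$ is a set of $m$ lines of $V_i$. A direct sum of lines is {\it allowed} if all its lines belong to the menu. The menu is {\it tight} for $L$ if $\ell^*(S)\in\cB_i$ for every $i$ and every allowed $S=\bigoplus_{j\neq i}\ell_j$.
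\end{definition}

If $G$ is a simple graph on $[n]$ with adjacency matrix $A$ over $\F_2$, then $L_G=\{(x|Ax)\mid x\in\F_2^n\}$ is a binary self-dual code.

\begin{proposition}\label{prop:menus}
The menu of all lines, which has size $q+1$, is tight for every $L$. The menu with $\cB_i=\{X,Z\}$ for all $i$ is tight for every $L_G$.
\end{proposition}
\begin{proof}
The first claim is clear. For the second, every $(a|b)\in L_G$ satisfies $a\cdot b=a^TAa=0$, because $A$ is symmetric with zero diagonal. If $a_jb_j=0$ for all $j\neq i$, then $a_ib_i=0$ as well. Thus, $\ell^*(S)$ is $X$ or $Z$.
\end{proof}

\subsection{Removing a coordinate}\label{sub:remove}
Assume that $n\geq2$ and write $V'=V_{[n-1]}$. For a line $\ell\subset V_n$, let $L_\ell$ be the projection of $L\cap(V'\oplus\ell)$ to $V'$.

\begin{lemma}\label{lem:remove}
If $L\cap V_n=0$, then the following hold.
\begin{enumerate}
\item[(i)] $V=L+V'$.
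\item[(ii)] $L_\ell$ is a self-dual code in $V'$.
\item[(iii)] For every setting $S$ of $V'$, the projection to $V'$ is an isomorphism from $\hull_{S\oplus\ell}(L)$ to $\hull_S(L_\ell)$.
\item[(iv)] If $(\cB_1,\ldots,\cB_n)$ is tight for $L$ and $\ell\in\cB_n$, then $(\cB_1,\ldots,\cB_{n-1})$ is tight for $L_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $(L+V')^\perp=L\cap V_n=0$.

(ii) By (i), the code $L$ projects onto $V_n$, so $L\cap(V'\oplus\ell)$ has dimension $n-1$. The projection to $V'$ is injective on this space because $L\cap V_n=0$. It preserves inner products because any two vectors of $\ell$ are orthogonal.

(iii) This follows from the definition of $L_\ell$ and the injectivity in (ii).

(iv) If $S$ is a direct sum of lines in all coordinates of $V'$ but one, then the line $\ell^*(S)$ for $L_\ell$ equals the line $\ell^*(S\oplus\ell)$ for $L$.
\end{proof}

We say that $L$ {\it splits along} $J\subseteq[n]$ if $L=(L\cap V_J)\oplus(L\cap V_{[n]\setminus J})$. The code $L$ is {\it indecomposable} if it splits only along $\emptyset$ and $[n]$. Since $L\cap V_J$ is self-orthogonal,
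\begin{equation}\label{eq:split}
\dim(L\cap V_J)\leq|J|,\quad\text{with equality if and only if $L$ splits along $J$.}
\end{equation}
Indeed, in the case of equality, $L\cap V_J$ is self-dual in $V_J$. It then contains the projection to $V_J$ of every word of $L$, as that projection is orthogonal to it. The converse follows by counting dimensions.

\begin{lemma}\label{lem:conn}
If $L$ is indecomposable and $n\geq2$, then $L\cap V_n=0$, and $L_\ell$ is indecomposable for all but at most one line $\ell\subset V_n$.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:split}. Suppose that $\ell\neq\ell'$, that $L_\ell$ splits along $I$, and that $L_{\ell'}$ splits along $J$, where $I$ and $J$ are nonempty proper subsets of $[n-1]$. The spaces $L\cap(V_I\oplus\ell)$ and $L\cap(V_J\oplus\ell')$ have dimensions $|I|$ and $|J|$. Their intersection is $L\cap V_{I\cap J}$, and their sum lies in $L\cap V_{I\cup J\cup\{n\}}$. Therefore,
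$$\dim(L\cap V_{I\cap J})+\dim(L\cap V_{I\cup J\cup\{n\}})\geq|I\cap J|+|I\cup J\cup\{n\}|-1.$$
By~\eqref{eq:split}, the code $L$ splits along $I\cap J$ or along $I\cup J\cup\{n\}$. Taking complements in $[n-1]$, we conclude that $I\cap J$ or $I^c\cap J^c$ is empty. The same argument with $J^c$ in place of $J$ shows that $I\cap J^c$ or $I^c\cap J$ is empty. In each of the four cases, one of $I,I^c,J,J^c$ is empty, a contradiction.
\end{proof}

\subsection{Stabilizer states and their verification}\label{sub:states}
We recall the standard description of stabilizer states; see~\cite{KKKS}. Let $p$ be the characteristic of $\F_q$, let $\omega=e^{2\pi \mathrm{i}/p}$, and let $\operatorname{Tr}\colon\F_q\to\F_p$ be the trace. The Pauli operators on $(\mathbb{C}^q)^{\otimes n}$ are given by
$$P(a|b)\,|x\rangle=\omega^{\operatorname{Tr}(b\cdot x)}|x+a\rangle,\qquad x\in\F_q^n.$$
The product $P(u)P(v)$ is a scalar multiple of $P(u+v)$ and equals $\omega^{-\operatorname{Tr}\langle u,v\rangle}P(v)P(u)$. A {\it stabilizer state with code $L$} is a common unit eigenvector $\psi$ of the operators $P(v)$, $v\in L$. As $e$ runs over representatives of $V/L$, the vectors $P(e)\psi$ form an orthonormal basis. When $q$ is prime, every stabilizer state arises in this way. For other $q$, we obtain the $\F_q$-linear ones. The {\it graph state} of $G$ has code $L_G$.

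A {\it test} for $\psi$ is an operator $E$ with $0\leq E\leq I$ and $E\psi=\psi$. A state $\rho$ passes it with probability $\tr(E\rho)$. A {\it strategy} $\Omega$ is a convex combination of tests, and its {\it spectral gap} is
$$\nu(\Omega)=1-\max\{\langle\phi|\Omega|\phi\rangle \mid \phi\perp\psi,\ \|\phi\|=1\}.$$
A state of fidelity at most $1-\varepsilon$ with $\psi$ passes with probability at most $1-\nu(\Omega)\varepsilon$. The strategy is {\it separable} if $\Omega$ is a sum of tensor products of positive semidefinite one-qudit operators. This includes every strategy carried out by local operations and classical communication.

A setting $T$ prescribes a measurement: the $i$-th qudit is measured in the common eigenbasis of the operators $P(v)$, $v\in\ell_i$. A {\it Pauli test with setting $T$} accepts or rejects according to the outcomes, and a {\it Pauli strategy} is a convex combination of Pauli tests. The outcomes determine the eigenvalue of $P(v)$ for every $v\in T$. Following~\cite{DHZ}, let $\Pi_T$ be the test that accepts exactly when these eigenvalues agree with those of $\psi$ for all $v\in\hull_T(L)$.

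\begin{proposition}\label{prop:dictionary}
Let $\psi$ be a stabilizer state with code $L$.
\begin{enumerate}
\item[(i)] If $\pi$ is a probability distribution on settings and $\Omega=\sum_T\pi(T)\Pi_T$, then
$$\nu(\Omega)=1-\max_{e\in V\setminus L}\ \Pr_{T\sim\pi}[\,T\text{ misses }e\,].$$
\item[(ii)] If $T$ misses $e$, then $P(e)\psi$ passes every Pauli test with setting $T$ with certainty.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The eigenvalues of $P(v)$, $v\in L$, on $P(e)\psi$ and on $\psi$ agree if and only if $\operatorname{Tr}\langle e,v\rangle=0$. Since $\hull_T(L)$ is $\F_q$-linear, $\Pi_T$ fixes $P(e)\psi$ when $T$ misses $e$ and annihilates it otherwise. Thus, $\Omega$ is diagonal in the basis $\{P(e)\psi\}$, and its entries are the stated probabilities.

(ii) Write $e=t+v$ with $t\in T$ and $v\in L$. Then $P(e)\psi$ is a multiple of $P(t)\psi$. The operator $P(t)$ is diagonal in the measured basis, so the outcomes have the same distribution as for $\psi$.
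\end{proof}

\section{Weighting the relative hull}\label{sec:weights}
Fix a menu of size $m$ that is tight for $L$. The goal of this section is a distribution on allowed settings that misses each $e\notin L$ with probability at most $1/m$. All sums over settings run over the allowed ones.

For a setting $T$ and $J\subseteq[n]$, define
$$h_J(T)=\dim\{v\in\hull_T(L)\mid v_j=0\text{ for all }j\in J\},$$
and let $h(T)=h_\emptyset(T)=\dim\hull_T(L)$. Note that $h_J(T)$ does not depend on the lines $\ell_j$ with $j\in J$.

\begin{definition}\label{def:weight}
The {\it weight} of an allowed setting $T$ is
$$w_L(T)=-(1-m)^{h(T)}\sum_{J\subseteq[n]}(-1)^{|J|}h_J(T).$$
We write $W(L)=\sum_Tw_L(T)$. For $e\in V$, we write $W(L,e)$ for the sum of $w_L(T)$ over the allowed settings $T$ that miss $e$.
\end{definition}

After choosing a generator of each line of $T$, we may view $\hull_T(L)$ as a linear code in $\F_q^n$. Then $w_L(T)=(m-1)^{h(T)}\beta$, where $\beta$ is the beta invariant~\cite{Crapo} of the column matroid of a generator matrix. The proofs below use only Definition~\ref{def:weight}.

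If all words of $\hull_T(L)$ vanish at a coordinate $j$, then the terms for $J$ and $J\cup\{j\}$ cancel, and $w_L(T)=0$. If $n=1$, then $L$ is an allowed setting by tightness. It has weight $m-1$, and the other settings have weight zero. For larger $n$, the weights obey the following recursion.

\begin{proposition}\label{prop:recursion}
Let $n\geq2$, let $S$ be an allowed setting of $V'$, and let $\ell^*=\ell^*(S)$.
\begin{enumerate}
\item[(i)] If $\ell\in\cB_n\setminus\{\ell^*\}$, then $w_L(S\oplus\ell)=0$.
\item[(ii)] If $L\cap V_n\neq0$, then $w_L(S\oplus\ell^*)=0$.
\item[(iii)] If $L\cap V_n=0$, then $w_L(S\oplus\ell^*)=\sum_{\ell\in\cB_n}w_{L_\ell}(S)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By Lemma~\ref{lem:step}(i), all words of $\hull_{S\oplus\ell}(L)$ vanish at the last coordinate.

For the other parts, let $T=S\oplus\ell^*$ and $h_0=\dim(L\cap S)$. Lemma~\ref{lem:step}(ii) gives $h(T)=h_0+1$, so
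\begin{equation}\label{eq:pairs}
w_L(T)=-(1-m)^{h_0+1}\sum_{J\subseteq[n-1]}(-1)^{|J|}\big(h_J(T)-h_{J\cup\{n\}}(T)\big).
\end{equation}

(ii) In this case, $\ell^*=L\cap V_n$ is contained in $\hull_T(L)$. Every difference in~\eqref{eq:pairs} equals $1$, and the sum vanishes because $n-1\geq1$.

(iii) Let $J\subseteq[n-1]$. By Lemma~\ref{lem:remove}(iii), the number $h_J(T)$ equals $h_J(S)$ computed for the code $L_{\ell^*}$, and $\dim\hull_S(L_{\ell^*})=h_0+1$. Hence, the terms $h_J(T)$ in~\eqref{eq:pairs} contribute $w_{L_{\ell^*}}(S)$.

Now take any $\ell\in\cB_n\setminus\{\ell^*\}$. By Lemmas~\ref{lem:step}(i) and~\ref{lem:remove}(iii), we have $\hull_S(L_\ell)=L\cap S$. This is the subcode of $\hull_T(L)$ that vanishes at the last coordinate. Thus, $h_{J\cup\{n\}}(T)$ equals $h_J(S)$ computed for $L_\ell$, and the terms $h_{J\cup\{n\}}(T)$ in~\eqref{eq:pairs} contribute
$$(1-m)^{h_0+1}\sum_{J\subseteq[n-1]}(-1)^{|J|}h_{J\cup\{n\}}(T)=(m-1)\,w_{L_\ell}(S).$$
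In particular, $w_{L_\ell}(S)$ is the same for all such $\ell$. By tightness, $\ell^*\in\cB_n$, so there are exactly $m-1$ of them.
\end{proof}

\begin{corollary}\label{cor:positive}
All weights are nonnegative. If $n\geq2$ and $L\cap V_n=0$, then
\begin{equation}\label{eq:total}
W(L)=\sum_{\ell\in\cB_n}W(L_\ell).
\end{equation}
If $L$ is indecomposable, then $W(L)>0$.
\end{corollary}
\begin{proof}
Equation~\eqref{eq:total} is the sum of Proposition~\ref{prop:recursion} over $S$. The other claims hold for $n=1$ and follow by induction, which applies by Lemma~\ref{lem:remove}. For the last one, Lemma~\ref{lem:conn} provides a line $\ell\in\cB_n$ for which $L_\ell$ is indecomposable, since $m\geq2$.
\end{proof}

The next result explains the factor $(1-m)^{h(T)}$. It makes all lines at a coordinate equally likely.

\begin{proposition}\label{prop:uniform}
If $n\geq2$ and $\ell\in\cB_n$, then $\sum_Sw_L(S\oplus\ell)=W(L)/m$, where $S$ runs over the allowed settings of $V'$.
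\end{proposition}
\begin{proof}
Put $x=1-m$. Fix a coordinate $j$ and allowed lines at all other coordinates. By Lemma~\ref{lem:step} and tightness, there is an integer $d$ such that $h(T)=d+1$ for one line of $\cB_j$ and $h(T)=d$ for the other $m-1$ lines. Therefore,
\begin{equation}\label{eq:local}
\sum_{\ell_j\in\cB_j}x^{h(T)}=x^{d+1}+(m-1)x^d=0.
\end{equation}

Expand $\sum_Sw_L(S\oplus\ell)$ using Definition~\ref{def:weight}. If $J$ contains some $j<n$, then $h_J$ does not depend on $\ell_j$, so the contribution of $J$ vanishes by~\eqref{eq:local}. Only $J=\emptyset$ and $J=\{n\}$ remain. Write $h_0(S)=\dim(L\cap S)=h_{\{n\}}(S\oplus\ell)$. Since $h(S\oplus\ell)-h_0(S)$ is $0$ or $1$, we obtain
\begin{align*}
\sum_Sw_L(S\oplus\ell)&=-\sum_Sx^{h(S\oplus\ell)}\big(h(S\oplus\ell)-h_0(S)\big)\\
&=-\frac{x}{x-1}\sum_S\big(x^{h(S\oplus\ell)}-x^{h_0(S)}\big).
\end{align*}
Equation~\eqref{eq:local} with $j=1$ gives $\sum_Sx^{h(S\oplus\ell)}=0$. What is left does not depend on $\ell$. The $m$ sums are thus equal, and they add up to $W(L)$.
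\end{proof}

We can now bound the weight of the settings that miss a given vector.

\begin{theorem}\label{thm:main}
Let $L$ be a self-dual code with a tight menu of size $m$. Then
$$W(L,e)\leq\frac{W(L)}{m}\qquad\text{for every }e\in V\setminus L.$$
Therefore, if $L$ is indecomposable, then $\pi_L(T)=w_L(T)/W(L)$ is a probability distribution on allowed settings that misses each $e\notin L$ with probability at most $1/m$.
\end{theorem}
\begin{proof}
We use induction on $n$. If $n=1$, the only setting of nonzero weight is $L$, and it misses no vector outside $L$. Let $n\geq2$. If $L\cap V_n\neq0$, then all weights vanish by Proposition~\ref{prop:recursion}, and the inequality is trivial. Assume that $L\cap V_n=0$. By Proposition~\ref{prop:recursion}(i), only the settings of the form $S\oplus\ell^*(S)$ can have nonzero weight.

Case 1: Assume $e\in L+V_n$. We may take $e$ to be a nonzero vector of $V_n$. The last coordinates of the words of $\hull_{S\oplus\ell^*(S)}(L)$ fill the line $\ell^*(S)$. Hence, this setting misses $e$ if and only if $e\in\ell^*(S)$. It follows that $W(L,e)$ is the total weight of the allowed settings whose last line is spanned by $e$. This is $0$ if that line is not in $\cB_n$, and it is $W(L)/m$ otherwise, by Proposition~\ref{prop:uniform}.

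Case 2: Assume $e\notin L+V_n$. By Lemma~\ref{lem:remove}(i), we may take $e\in V'$. For every $\ell\in\cB_n$, we have $L_\ell\subseteq L+V_n$, so $e\notin L_\ell$.

Suppose that $S\oplus\ell^*(S)$ misses $e$. By Lemma~\ref{lem:step},
$$\hull_{S\oplus\ell}(L)\subseteq\hull_{S\oplus\ell^*(S)}(L)\qquad\text{for every }\ell\in\cB_n,$$
so $e$ is orthogonal to each code on the left. As $e_n=0$, Lemma~\ref{lem:remove}(iii) shows that $e$ is orthogonal to $\hull_S(L_\ell)$. In other words, $S$ misses $e$ with respect to each of the codes $L_\ell$. Proposition~\ref{prop:recursion}(iii), the nonnegativity of the weights, the induction hypothesis, and~\eqref{eq:total} now give
$$W(L,e)\leq\sum_{\ell\in\cB_n}W(L_\ell,e)\leq\frac1m\sum_{\ell\in\cB_n}W(L_\ell)=\frac{W(L)}{m}.$$

The last statement follows from Corollary~\ref{cor:positive}.
\end{proof}

\begin{corollary}\label{cor:general}
For every self-dual code $L$ with a tight menu of size $m$, there is a probability distribution on allowed settings that misses each $e\notin L$ with probability at most $1/m$.
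\end{corollary}
\begin{proof}
Write $L$ as a direct sum of indecomposable self-dual codes $L^{(1)},\ldots,L^{(s)}$ on disjoint sets of coordinates. The line $\ell^*(S)$ at a coordinate depends only on the summand that contains it, so the menu is tight for each summand. Choose the lines on the coordinates of $L^{(t)}$ according to $\pi_{L^{(t)}}$, independently for each $t$. If $e\notin L$, then some component $e^{(t)}$ lies outside $L^{(t)}$. A setting that misses $e$ also misses $e^{(t)}$ with respect to $L^{(t)}$, and this has probability at most $1/m$.
\end{proof}

The following examples use the menu of all lines, so $m=q+1$.

\begin{example}
The GHZ state has the code $L=\{(a,\ldots,a\,|\,b)\mid b_1+\cdots+b_n=0\}$, where $n\geq2$. The hull of the setting $Z\oplus\cdots\oplus Z$ is the sum-zero code of dimension $n-1$, which gives weight $q^{n-1}$. There are $q^{n-1}$ settings whose lines are spanned by vectors $(1,c_i)$ with $c_1+\cdots+c_n=0$. Their hulls are repetition codes, which gives weight $q$. Every other hull vanishes at some coordinate. Thus, $\pi_L$ selects $Z\oplus\cdots\oplus Z$ with probability $1/(q+1)$ and otherwise a uniformly random setting of the second kind. We recover the strategy of~\cite{LHZ}.
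\end{example}

\begin{example}
Let $G$ be the cycle on five vertices. The code $L_G$ has $10$, $15$, and $6$ words with $3$, $4$, and $5$ nonzero coordinates, respectively. By Lemma~\ref{lem:step}, each of the $15$ words lies in exactly one hull of dimension two. These hulls are distinct binary $[5,2,3]$ codes, and their settings have weight $4$. Each of the $6$ words spans a hull of dimension one, whose setting has weight $2$. All other settings have weight zero. Hence, $W(L_G)=72$, and the two kinds of settings have probabilities $1/18$ and $1/36$.
\end{example}

\begin{remark}
Self-duality cannot be weakened to self-orthogonality. The stabilizer $C$ of the five-qubit code has $15$ nonzero words, each with four nonzero coordinates. No binary $[5,2,4]$ code exists, so $\dim\hull_T(C)\leq1$ for all $T$. Every hull is then orthogonal to at least $7$ of the $15$ nonzero classes of $V/C^\perp$. Under any distribution, some class is missed with probability at least $7/15>1/3$.
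\end{remark}

\section{Spanning a code by relative hulls}\label{sec:span}
In this section, $q=2$. For a graph $G$ on $[n]$, let $\sigma(G)$ be the least number of settings whose relative hulls span $L_G$. Two graphs are {\it locally equivalent} if an element of $\mathrm{SL}_2(\F_2)^n$, acting coordinatewise, maps the code of one to the code of the other. This is the usual local Clifford equivalence of graph states~\cite{VDD}. Let $\chi_{\mathrm{LC}}(G)$ be the least chromatic number of a graph locally equivalent to $G$.

Let $A$ be the adjacency matrix of $G$, and let $\mathbf{e}_j$ be the $j$-th standard basis vector. If $R$ is an independent set, then the setting with $X$ on $R$ and $Z$ elsewhere has a hull that contains $(\mathbf{e}_j|A\mathbf{e}_j)$ for all $j\in R$. This gives the bound $\sigma(G)\leq\chi_{\mathrm{LC}}(G)$ of~\cite{DHZ}. We will show that it can be far from an equality.

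Write $b\star b'$ for the Schur (coordinatewise) product and $D_\lambda$ for the diagonal matrix with diagonal $\lambda$. If a matrix $B$ has rows $b_u$, then the $(u,u')$ entry of $BD_\lambda B^T$ is $\lambda\cdot(b_u\star b_{u'})$. As in~\cite[Section~4]{ACLMRS}, we use this to choose $\lambda$ so that a relative hull becomes large.

\begin{lemma}\label{lem:increase}
Let $R$ be an independent set of $G$, and let $I$ be a set of vertices disjoint from $R$. For $u\in I$, let $b_u\in\F_2^R$ be the restriction to $R$ of row $u$ of $A$. Assume that the products $b_u\star b_{u'}$, indexed by the two-element subsets $\{u,u'\}$ of $I$, are linearly independent. Then there is a setting $T$ such that, for every $u\in I$, the code $\hull_T(L_G)$ contains a word $(x|Ax)$ with $x-\mathbf{e}_u$ supported on $R$.
\end{lemma}
\begin{proof}
By linear independence, there is $\lambda\in\F_2^R$ with $\lambda\cdot(b_u\star b_{u'})=A_{uu'}$ for all distinct $u,u'\in I$. Put $\mu_u=\lambda\cdot b_u$. Let $T$ have the line spanned by $(\lambda_j,1)$ at $j\in R$, the line spanned by $(1,\mu_u)$ at $u\in I$, and $Z$ elsewhere.

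Fix $u\in I$, and let $x=\mathbf{e}_u+\lambda\star b_u$, where $\lambda\star b_u$ is extended by zeros outside $R$. We check that $v=(x|Ax)$ lies in $T$. For $j\in R$, we have $(Ax)_j=A_{ju}$ because $R$ is independent, so $v_j=A_{ju}(\lambda_j,1)$. For $u'\in I$, we have
$$(Ax)_{u'}=A_{u'u}+\lambda\cdot(b_u\star b_{u'}).$$
Thus, $v_{u'}=(0,0)$ if $u'\neq u$, and $v_u=(1,\mu_u)$. At all other coordinates, $x$ vanishes.
\end{proof}

\begin{theorem}\label{thm:span}
Let $k\geq5$ and $n=k^4+2k^2$. There is a graph $G$ on $n$ vertices with
$$\sigma(G)\leq k^3+1\qquad\text{and}\qquad\chi_{\mathrm{LC}}(G)>\frac{n}{4\log_2n}.$$
\end{theorem}
\begin{proof}
Partition $[n]$ into a set $R$ of size $2k^2$ and $k^3$ sets of size $k$, which we call parts. Call a graph {\it good} if $R$ is independent and every part $I$ satisfies the hypothesis of Lemma~\ref{lem:increase}. For a good graph, take one setting for each part, together with the setting that has $X$ on $R$ and $Z$ elsewhere. The vectors $x$ of the words $(x|Ax)$ in these hulls span $\F_2^n$. Hence, $\sigma(G)\leq k^3+1$.

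We count good graphs. Choose $G$ uniformly among the graphs in which $R$ is independent, and fix a part $I$. A linear relation among the products $b_u\star b_{u'}$ is a nonzero multilinear quadratic form on $\F_2^I$ that vanishes at the $2k^2$ columns of the matrix with rows $b_u$. These columns are independent and uniform. A fixed form is nonzero on at least a quarter of $\F_2^I$, and there are fewer than $2^{k^2/2}$ forms. So $G$ fails to be good with probability at most
$$k^3\,2^{k^2/2}(3/4)^{2k^2}\leq k^3(4/5)^{k^2}\leq\frac12.$$
Since $\binom{|R|}{2}+1\leq2n$, there are at least $2^{\binom n2-2n}$ good graphs.

Let $t=\lfloor n/(4\log_2n)\rfloor\geq1$. A coloring of $[n]$ with $t$ colors has at least $n^2/(2t)-n/2$ monochromatic pairs, and there are $t^n$ colorings. Each graph is locally equivalent to at most $6^n$ graphs. As $6t\leq n$ and $n^2/(2t)\geq2n\log_2n$, the number of graphs with $\chi_{\mathrm{LC}}(G)\leq t$ is at most
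$$(6t)^n\,2^{\binom n2-\frac{n^2}{2t}+\frac n2}\leq2^{\binom n2-n\log_2n+\frac n2}<2^{\binom n2-2n}.$$
Therefore, some good graph has $\chi_{\mathrm{LC}}(G)\geq t+1$.
\end{proof}

\section{Applications to quantum state verification}\label{sec:quantum}
We first determine the optimal spectral gap. The upper bound in the following theorem is the known bound for maximally entangled states~\cite{HMT, ZHmax}, which was applied to qubit stabilizer states in~\cite{DHZ}. We include its proof for completeness.

\begin{theorem}\label{thm:A}
Let $\psi$ be an entangled stabilizer state whose code $L$ is $\F_q$-linear; linearity is automatic if $q$ is prime. Then $\psi$ has a Pauli strategy with spectral gap $q/(q+1)$, and no separable strategy has a larger gap. In particular, {\rm(A)} holds.
\end{theorem}
\begin{proof}
Apply Corollary~\ref{cor:general} to the menu of all lines. By Proposition~\ref{prop:dictionary}(i), the resulting Pauli strategy has gap at least $q/(q+1)$. It is separable, so it remains to prove the upper bound.

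If $L\cap V_i\neq0$ for all $i$, then $L$ is a setting and $\psi$ is a product state. Hence, $L\cap V_i=0$ for some $i$. Write a separable strategy as $\Omega=\sum_jE_j\otimes F_j$, where $E_j\geq0$ acts on the $i$-th qudit and $F_j\geq0$ acts on the others. The $q^2$ Pauli operators of one qudit satisfy $\sum_{e\in V_i}P(e)^\dagger E_jP(e)=q\tr(E_j)I$, and $\tr(E_j)I\geq E_j$. Thus,
$$\sum_{e\in V_i}\langle\psi|P(e)^\dagger\,\Omega\,P(e)|\psi\rangle\geq q\,\langle\psi|\Omega|\psi\rangle=q.$$
The term $e=0$ equals $1$, and the other $q^2-1$ vectors $P(e)\psi$ are orthogonal to $\psi$. One of them passes with probability at least $(q-1)/(q^2-1)=1/(q+1)$.
\end{proof}

For qubits, $\lceil\frac32\varepsilon^{-1}\ln\delta^{-1}\rceil$ copies therefore suffice for every stabilizer state, while the strategy of~\cite{PLM} needs about $2\varepsilon^{-1}\ln\delta^{-1}$ when $n$ is large. Table~\ref{table} compares Theorem~\ref{thm:A} with earlier results.

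\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Stabilizer states & Spectral gap & Reference\\\hline
All states & $(q^n-q^{n-1})/(q^n-1)$ & \cite{PLM, ZHgeneral}\\\hline
Maximally entangled pairs & $q/(q+1)$ & \cite{HMT, ZHmax}\\\hline
GHZ states & $q/(q+1)$ & \cite{LHZ}\\\hline
Entangled states, $q=2$, $n\leq7$ & $2/3$ & \cite{DHZ}\\\hline
All entangled states & $q/(q+1)$ & Theorem~\ref{thm:A}\\\hline
\end{tabular}
\end{center}
\caption{Gaps attained by local strategies on $n$ qudits of prime dimension $q$.}
\label{table}
\end{table}

\begin{theorem}\label{thm:B}
Let $G$ be a graph with at least one edge. Among the Pauli strategies for its graph state that use only the lines $X$ and $Z$, the largest spectral gap is $1/2$. That is, {\rm(B)} holds.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:menus}, Corollary~\ref{cor:general}, and Proposition~\ref{prop:dictionary}(i) give a strategy with gap at least $1/2$. Conversely, let $i$ be an endpoint of an edge, so that $L_G\cap V_i=0$. Any such strategy uses one of the two lines at coordinate $i$ with probability at least $1/2$. If $e$ spans that line, then $P(e)\psi$ is orthogonal to $\psi$. By Proposition~\ref{prop:dictionary}(ii), it passes with probability at least $1/2$.
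\end{proof}

The optimal strategies may involve exponentially many settings, but linearly many come arbitrarily close.

\begin{corollary}
Let $\psi$ be a stabilizer state with an $\F_q$-linear code, and let $\eta>0$. There is a Pauli strategy with at most $t=\lceil n\ln q/(2\eta^2)\rceil$ settings and spectral gap at least $q/(q+1)-\eta$.
\end{corollary}
\begin{proof}
Draw $t$ settings independently from the distribution of Corollary~\ref{cor:general}. By Hoeffding's inequality, a fixed nonzero class of $V/L$ is missed by more than $(\frac1{q+1}+\eta)t$ of them with probability at most $\exp(-2\eta^2t)\leq q^{-n}$. There are only $q^n-1$ such classes, so some draw works for all of them. Apply Proposition~\ref{prop:dictionary}(i) to the uniform distribution on that draw.
\end{proof}

Finally, we consider the least number of settings in a Pauli strategy with a positive gap.

\begin{theorem}\label{thm:C}
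For infinitely many $n$, there is a graph $G$ on $n$ vertices whose graph state can be verified with at most $n^{3/4}+1$ Pauli settings, while $\chi_{\mathrm{LC}}(G)>n/(4\log_2n)$. Hence, {\rm(C)} is false.
\end{theorem}
\begin{proof}
The hulls of a collection of settings span $L_G$ if and only if no $e\notin L_G$ is missed by all of them. By Proposition~\ref{prop:dictionary}, this holds if and only if some Pauli strategy with these settings has a positive gap. The least number of settings is thus $\sigma(G)$, and Theorem~\ref{thm:span} applies with $k^3\leq n^{3/4}$.
\end{proof}

\section{Final Remarks}\label{sec:final}
We described Pauli tests through the relative hull of the stabilizer code with respect to a setting. Since one line at each coordinate raises the dimension of this hull by one, the settings can be weighted so that every error is detected with the optimal probability. This proves two conjectures of~\cite{DHZ}, and enlarging the hulls by means of Schur products disproves the third.

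We did not obtain an efficient way to sample the optimal strategy. Proposition~\ref{prop:recursion} gives an exact procedure: choose $\ell$ with probability $W(L_\ell)/W(L)$, sample $S$ recursively for $L_\ell$, and output $S\oplus\ell^*(S)$. However, computing $W$ from~\eqref{eq:total} takes exponential time. We leave open whether a gap close to $q/(q+1)$ can be reached by a polynomial-time sampler, and whether $\chi_{\mathrm{LC}}(G)$ is bounded by any function of $\sigma(G)$.

\end{document}
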